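# A short proof of the analyticity of homogenized coefficients under Bernoulli perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duerinckx and Gloria proved that the homogenized matrix of a stationary ergodic medium is analytic in $p$ when boundedly overlapping inclusions are switched on independently with probability $p$. We prove their theorem at full strength in about a page. The $k$-th term of the Neumann series for the cell problem is exponentially small, and its average is a polynomial in $p$ of degree $O(k)$. The maximum principle then makes the series converge for complex $p$ near $[0,1]$. A second, independent argument uses a single energy estimate. It gives an ellipse of analyticity that is optimal for disjoint inclusions. It also gives analyticity in the intensity for Poisson inclusions, where Gevrey regularity was known.

## 1. Introduction

### Setting

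Fix $d\ge1$, $0<\lambda<1$ and an integer $\Gamma\ge1$. Let $\mathcal M_\lambda$ be the set of real $d\times d$ matrices $M$ such that
$$\xi\cdot M\xi\ge\lambda|\xi|^2,\qquad |M\xi|\le|\xi|\qquad\text{for all }\xi\in\mathbb R^d .$$
Matrix norms are operator norms.

A random *environment* $\omega$ consists of two measurable fields $A,A':\mathbb R^d\to\mathcal M_\lambda$ and countably many Borel sets $J_n\subset\mathbb R^d$, the inclusions. For a sequence $b=(b_n)$ of zeros and ones, put
$$A^b=A'+(A-A')\prod_n\big(1-b_n\mathbf 1_{J_n}\big).\tag{1}$$
Thus $A^b=A'$ on $\bigcup_{n:\,b_n=1}J_n$, and $A^b=A$ elsewhere. We write $A^{(p)}$ for $A^b$ when the $b_n$ are i.i.d. Bernoulli variables of parameter $p$, independent of $\omega$. We assume:

* **(H1)** Almost surely, each bounded set meets finitely many $J_n$, and almost every $x$ lies in at most $\Gamma$ of the $J_n$.
* **(H2)** For each $p\in[0,1]$, the field $A^{(p)}$ is stationary and ergodic, under $\mathbb R^d$ or $\mathbb Z^d$.

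Let $A^{(p)}_{\rm hom}$ be the homogenized matrix of $A^{(p)}$.

These hypotheses hold in the setting of [4, §2.1]. There $J_n\subset B_R(q_n)$ for a locally finite point process $(q_n)$, and each fixed $x$ almost surely lies in at most $\Gamma$ inclusions. This gives (H1) by Fubini's theorem, and (H2) is part of that setting. We assume no mixing, no moment bound on the number of inclusions, and no independence between $A$, $A'$ and $(J_n)$.

### Results

For $z\in\mathbb C$ set
$$s(z)=|z|+|1-z|.$$
For $\sigma>1$, the set $\{s<\sigma\}$ is an open ellipse with foci $0$ and $1$. It contains every point at distance less than $(\sigma-1)/2$ from $[0,1]$.

**Theorem 1.** *Assume (H1) and (H2), and let $\kappa=\sqrt{1-\lambda^2}$. Then $p\mapsto A^{(p)}_{\rm hom}$ extends holomorphically to the ellipse*
$$\mathcal E=\Big\{z\in\mathbb C:\ s(z)<\tfrac12\big(\kappa^{1/\Gamma}+\kappa^{-1/\Gamma}\big)\Big\}\supset[0,1].$$
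*In particular, there is $c\in(0,1]$, depending only on $\lambda$ and $\Gamma$, such that*
$$A^{(p_0+p)}_{\rm hom}=A^{(p_0)}_{\rm hom}+\sum_{j\ge1}\frac{p^j}{j!}\,\partial^jA^{(p_0)}_{\rm hom}$$
*whenever $p_0,\ p_0+p\in[0,1]$ and $|p|\le c$. The series converges absolutely.*

This contains the main theorem of Duerinckx and Gloria [4, Theorem 2.1]. **Section 2 is its complete proof.** The later sections go further and are not needed for it.

Put $K=(1+\lambda)/(1-\lambda)$.

**Theorem 2.** *Assume (H1) and (H2), and let $A,A'$ be symmetric. Then $p\mapsto A^{(p)}_{\rm hom}$ extends holomorphically to $\{z: s(z)^\Gamma<K\}$. For $\Gamma=1$, the constant $K$ cannot be increased.*

**Theorem 3.** *Let $(A,A')$ be a stationary ergodic pair of symmetric $\mathcal M_\lambda$-valued fields, and let $\mathcal P_t$ be an independent Poisson process of intensity $t\ge0$. Let $A_t$ equal $A'$ on $\bigcup_{q\in\mathcal P_t}B_R(q)$ and $A$ elsewhere. Then $t\mapsto(A_t)_{\rm hom}$ extends holomorphically to the parabolic region*
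$$\mathcal D=\big\{z\in\mathbb C:\ |B_R|\,(|z|-\operatorname{Re}z)<\log K\big\}\supset[0,\infty).$$

### Previous work and what is new

Low-order expansions in $p$ were studied by Anantharaman and Le Bris [1] and by Mourrat [13]. A short proof of the first-order Clausius–Mossotti formula is given in [6].

To my knowledge, the only previous proof of the full theorem is the original one in [4]. It uses massive and hardcore regularizations, an inclusion–exclusion calculus for iterated differences of correctors, and a family of $\ell^1$–$\ell^2$ energy estimates proved by double induction. The later works [5, 7, 8] follow the same strategy. Analyticity in the Poisson case was left open in [4, Remark 2.7]. The best result I know of there is Gevrey regularity of order 2 [5].

A special case is much older. Bruno and Golden [3] proved analyticity in the volume fraction for "infinitely interchangeable" mixtures of two constant scalar conductivities, such as the i.i.d. bond lattice and cell materials; see also [9]. The mechanism of Section 2 goes back to them: expand in the contrast, and bound the polynomial coefficients off $[0,1]$ by the maximum principle. The projection form of the cell problem is classical [10], and the polynomial inequality is Bernstein's.

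The contributions of this paper are the following.

1. We show that this mechanism proves the whole Duerinckx–Gloria theorem, with random matrix-valued phases, arbitrary correlations in the environment, and overlaps. In a box with the environment frozen, the required polynomial structure is just a degree count in (1). No interchangeability is needed, and nothing from [4] is used.
2. We give a different argument, Proposition 4, which yields Theorems 2 and 3. It replaces each Bernoulli variable by a $2\times2$ idempotent matrix. For real $p$ this is Mookerjee's augmented-space representation [12]. The point here is that the resulting system stays elliptic for complex $p$, uniformly in the number of inclusions.

### Two classical facts

Let $U=(0,L)^d$, and write $\langle g\rangle=L^{-d}\int_Ug$. For a field $a:U\to\mathcal M_\lambda$ and $\xi\in\mathbb R^d$, let $\phi\in H^1_0(U)$ be the Lax–Milgram solution of
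$$\langle\nabla\psi\cdot a(\xi+\nabla\phi)\rangle=0\qquad\text{for all }\psi\in H^1_0(U).\tag{2}$$
Define the matrix $\mathsf A_L(a)$ by $\mathsf A_L(a)\xi=\langle a(\xi+\nabla\phi)\rangle$.

**Qualitative homogenization** ([2]; [11, Chapter 7]). *If $a$ is a stationary ergodic $\mathcal M_\lambda$-valued field, then $\mathsf A_L(a)\to a_{\rm hom}$ almost surely as $L\to\infty$.*

This is the weak convergence of fluxes in the homogenization theorem, for the boundary datum $\xi\cdot x$. Since $|\mathsf A_L(a)|\le1/\lambda$, it follows that
$$\mathbb E\,\mathsf A_L(a)\longrightarrow a_{\rm hom}.\tag{3}$$
We use (3) for one field at a time, with no rate and no uniformity in $p$.

**Vitali's theorem.** *A locally bounded sequence of holomorphic functions on a connected open set, converging pointwise on a nontrivial segment of that set, converges locally uniformly to a holomorphic function.*

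## 2. Proof of Theorem 1

**Step 1: freeze the environment.** Fix $L$ and an environment satisfying (H1). Label the inclusions that meet $U$ as $J_1,\dots,J_N$. For a function $X$ on $\{0,1\}^N$ and $z\in\mathbb C$, put
$$E_z[X]=\sum_{b\in\{0,1\}^N}z^{|b|}(1-z)^{N-|b|}X(b),\qquad |b|=\sum_nb_n .$$
For $z\in[0,1]$ this is the Bernoulli expectation. For every $z$ and every $S\subset\{1,\dots,N\}$,
$$E_z\Big[\prod_{n\in S}b_n\Big]=z^{|S|}.\tag{4}$$
We will bound the polynomial
$$f(z)=E_z\big[\mathsf A_L(A^b)\big]$$
on $\mathcal E$, independently of $L$ and of the environment.

**Step 2: the Neumann series.** Equip $L^2(U;\mathbb R^d)$ with the norm $\langle|\cdot|^2\rangle^{1/2}$. Let $\Pi$ be the orthogonal projection onto the closed subspace $\nabla H^1_0(U)$. Given $a:U\to\mathcal M_\lambda$, let $D$ be multiplication by $\mathrm{Id}-\lambda a$. Then $\|D\|\le\kappa$, because
$$|\eta-\lambda a\eta|^2\le(1-2\lambda^2+\lambda^2)|\eta|^2\qquad(\eta\in\mathbb R^d).$$

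Let $G=\xi+\nabla\phi$ be as in (2), so that $\Pi(aG)=0$. Fields in $\nabla H^1_0(U)$ have mean zero, so $\langle G\rangle=\xi$ and $\Pi G=G-\xi$. Hence $G=\xi+\Pi DG$, that is, $G=\sum_{k\ge0}(\Pi D)^k\xi$. Averaging the identity $\lambda aG=G-DG$ gives
$$\lambda\,\mathsf A_L(a)=\mathrm{Id}-\sum_{k\ge1}T_k(a),\qquad T_k(a)\xi=\big\langle D(\Pi D)^{k-1}\xi\big\rangle,\qquad |T_k(a)|\le\kappa^k.\tag{5}$$
Since $E_z$ is a finite sum, we obtain for all $z\in\mathbb C$
$$\lambda f(z)=\mathrm{Id}-\sum_{k\ge1}g_k(z),\qquad g_k(z)=E_z\big[T_k(A^b)\big].$$
Moreover $|g_k|\le\kappa^k$ on $[0,1]$.

**Step 3: count degrees.** Expand the product in (1). The monomial $\prod_{n\in S}b_n$ carries the factor $\prod_{n\in S}\mathbf 1_{J_n}$, which vanishes almost everywhere if $|S|>\Gamma$. So for $a=A^b$, the operator $D$ is a polynomial in $b$ of degree at most $\Gamma$.

The projection $\Pi$ does not depend on $b$, and $T_k$ contains $k$ factors $D$. Hence $T_k(A^b)$ is a polynomial in $b$ of degree at most $k\Gamma$. By (4) and $b_n^2=b_n$,
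$$\deg g_k\le k\Gamma .$$

**Step 4: the maximum principle.** Every $z\in\mathbb C$ can be written as
$$z=z(w)=\frac{(1+w)^2}{4w}\qquad\text{with }0<|w|\le1,$$
because the two roots $w$ of this equation have product $1$. Since $z-1=(1-w)^2/(4w)$, we have $s(z)=\frac12(|w|+|w|^{-1})$. Thus $|w|$ is a continuous function of $z$, and $z\in\mathcal E$ exactly when $\kappa|w|^{-\Gamma}<1$.

By Step 3, $w^{k\Gamma}g_k(z(w))$ is a polynomial in $w$. On the unit circle its norm is at most $\kappa^k$, because $z(e^{i\theta})=\cos^2(\theta/2)\in[0,1]$. The maximum principle gives $|g_k(z)|\le(\kappa|w|^{-\Gamma})^k$. Summing over $k$,
$$|f(z)|\le\frac1{\lambda\,(1-\kappa|w|^{-\Gamma})}\qquad(z\in\mathcal E).\tag{6}$$

**Step 5: pass to the limit.** The right side of (6) is locally bounded on $\mathcal E$ and depends on neither $L$ nor the environment. Therefore the averages over the environment, $F_L(z)=\mathbb E f(z)$, are holomorphic on $\mathcal E$ and satisfy the same bound. For $p\in[0,1]$, independence and (3) give
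$$F_L(p)=\mathbb E\,\mathsf A_L(A^{(p)})\longrightarrow A^{(p)}_{\rm hom}.$$
By Vitali's theorem, $F_L$ converges locally uniformly on $\mathcal E$ to a holomorphic extension of $p\mapsto A^{(p)}_{\rm hom}$.

Finally, choose $c\in(0,1]$ with $1+2c<\frac12(\kappa^{1/\Gamma}+\kappa^{-1/\Gamma})$. The closed disc of radius $c$ about any $p_0\in[0,1]$ lies in $\mathcal E$, which gives the Taylor expansion. ∎

## 3. Complements

**Systems and elasticity.** Steps 1–4 use only that $\Pi$ projects orthogonally onto a fixed closed space of mean-zero fields. They apply unchanged to gradients of vector fields, and to symmetrized gradients, which form a closed space by Korn's inequality. With the corresponding classical form of (3), Theorem 1 therefore holds for very strongly elliptic systems and for linear elasticity, as in [4].

**Cluster formulas.** Let $\delta^nX=X|_{b_n=1}-X|_{b_n=0}$ and $\delta^S=\prod_{n\in S}\delta^n$. Checking on monomials with (4) gives
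$$\partial_z^jE_z[X]=j!\sum_{|S|=j}E_z[\delta^SX].$$
By (6) and Cauchy's formula, derivatives commute with the average and the limit in Step 5. Hence, uniformly in $p\in[0,1]$,
$$\partial^jA^{(p)}_{\rm hom}=j!\lim_{L\to\infty}\mathbb E\Big[\sum_{|S|=j}E_p\big[\delta^S\mathsf A_L(A^b)\big]\Big].$$
This is the analogue of the cluster formula in [4, Corollary 2.2], with a Dirichlet cutoff in place of the massive and hardcore cutoffs. We do not rederive the massive version.

## 4. A second proof: one energy estimate

For symmetric coefficients, the following deterministic bound replaces Steps 2–4.

**Proposition 4.** *In the setting of Step 1, suppose that $A,A'$ are symmetric and that $\sigma:=s(z)^\Gamma<K$. Then for every unit vector $\xi\in\mathbb R^d$,*
$$|f(z)\xi|\le\frac9\mu,\qquad\text{where }\ \mu=\frac{1-\lambda}2\,(K-\sigma).$$

*Proof.* **Idempotents.** With any choice of square roots, let $v=(\sqrt{1-z},\sqrt z)^T\in\mathbb C^2$. Then $v^Tv=1$ and $|v|^2=s(z)$. The matrices $P_0=vv^T$ and $P_1=I-P_0$ are complementary idempotents, with upper left entries $1-z$ and $z$.

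On $V=(\mathbb C^2)^{\otimes N}$ set
$$P_b=P_{b_1}\otimes\dots\otimes P_{b_N},\qquad o=\big((1,0)^T\big)^{\otimes N}.$$
Write $(\cdot,\cdot)$ for the standard Hermitian product, linear in the first slot. Then
$$P_bP_{b'}=\mathbf 1_{b=b'}P_b,\qquad\sum_bP_b=I,\qquad(P_bo,o)=z^{|b|}(1-z)^{N-|b|}.\tag{7}$$

**One system for all configurations.** Let $G^b=\xi+\nabla\phi^b$ solve (2) with $a=A^b$. Define an operator on $\mathbb C^d\otimes V$ and a vector in that space by
$$\mathbf a(x)=\sum_bA^b(x)\otimes P_b,\qquad\mathbf G(x)=\sum_bG^b(x)\otimes P_bo .$$
By (7),
$$\mathbf a\mathbf G=\sum_bA^bG^b\otimes P_bo,\qquad\mathbf G-\xi\otimes o=\sum_b\nabla\phi^b\otimes P_bo .$$
Equation (2) gives $\langle\nabla\phi^{b'}\cdot A^bG^b\rangle=0$ for all $b,b'$. Therefore
$$\big\langle(\mathbf a\mathbf G,\mathbf G)\big\rangle=\big\langle(\mathbf a\mathbf G,\xi\otimes o)\big\rangle .\tag{8}$$
The last identity in (7) gives
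$$(f(z)\xi,\eta)=\big\langle(\mathbf a\mathbf G,\eta\otimes o)\big\rangle\qquad(\eta\in\mathbb C^d).\tag{9}$$

**Ellipticity.** Let $x$ lie in exactly $m\le\Gamma$ inclusions, and list their tensor factors first. By (1) and $P_0+P_1=I$,
$$\mathbf a(x)=A'(x)\otimes I+(A-A')(x)\otimes Q,\qquad Q=uu^T\otimes I,\qquad u=v^{\otimes m}.$$
(For $m=0$, $u$ is the scalar $1$.) Here $u^Tu=1$ and $|Q|=|u|^2\le\sigma$. By symmetry $|A-A'|\le1-\lambda$, so
$$|\mathbf a(x)|\le1+(1-\lambda)\sigma\le3 .$$

Write $u=u_1+iu_2$ with $u_1,u_2$ real. Then $|u_1|^2-|u_2|^2=1$ and $|u_1|^2+|u_2|^2\le\sigma$. With $\varepsilon=(\sigma-1)/2$, this gives $|u_2|^2\le\varepsilon$ and $|u_1|^2\le1+\varepsilon$. The Hermitian part of $uu^T$ is $u_1u_1^T-u_2u_2^T$, so its eigenvalues lie in $[-\varepsilon,1+\varepsilon]$.

Diagonalizing it shows that the Hermitian part of $\mathbf a(x)$ is an orthogonal direct sum of matrices
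$$A'(x)+\tau\,(A-A')(x),\qquad\tau\in[-\varepsilon,1+\varepsilon].$$
Such a matrix is at least $\lambda$ when $\tau\in[0,1]$. Hence it is at least $\lambda-(1-\lambda)\varepsilon=\mu$ in all cases.

**Energy estimate.** Put $\|\mathbf G\|^2=\langle|\mathbf G|^2\rangle$. Taking real parts in (8) gives $\mu\|\mathbf G\|^2\le3\|\mathbf G\|$. Then (9) gives $|f(z)\xi|\le3\|\mathbf G\|\le9/\mu$. ∎

**Proof of Theorem 2.** Apply Step 5 with Proposition 4 in place of (6).

For optimality, take $A=\mathrm{Id}$, $A'=\lambda\,\mathrm{Id}$, and the disjoint slabs
$$J_n=\{x:\ n\le x_1-Y<n+1\},\qquad n\in\mathbb Z,$$
with $Y$ uniform on $[0,1)$. The $(1,1)$ entry of the homogenized matrix of this laminate is the harmonic mean
$$\Big(1-p+\frac p\lambda\Big)^{-1}.$$
It has a pole at $p=-\lambda/(1-\lambda)$, where $s(p)=K$. ∎

In particular, for disjoint inclusions and symmetric coefficients, the Taylor series at $p=0$ has radius of convergence at least $\lambda/(1-\lambda)$, and this value is attained.

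## 5. Poisson inclusions: proof of Theorem 3

The field $A_t$ is stationary and ergodic, since the Poisson process is mixing and independent of $(A,A')$. The region $\mathcal D$ is open and convex. Fix $L$ and a unit vector $\xi\in\mathbb R^d$.

**Discretization.** For $h>0$, consider the inclusions $J_y=B_R(y)$, $y\in h\mathbb Z^d$. If $x\in J_y$, then the cell $y+[0,h)^d$ lies in $B_{R+h\sqrt d}(x)$. Hence (H1) holds with
$$\Gamma_h=\big\lceil h^{-d}|B_{R+h\sqrt d}|\big\rceil,\qquad\text{and}\qquad h^d\,\Gamma_h\to|B_R|\ \text{ as }h\to0 .$$
Set $b_y=1$ if the cell of $y$ contains a point of $\mathcal P_t$, and $b_y=0$ otherwise. These variables are i.i.d. Bernoulli with parameter $p_h(t)$, where $p_h(z)=1-e^{-h^dz}$.

Let $f_h$ be the polynomial of Step 1 for these inclusions, and put
$$F_{L,h}(z)=\mathbb E f_h(p_h(z)).$$
The number $N$ is now deterministic, so $F_{L,h}$ is entire. For $t\ge0$ we have $F_{L,h}(t)=\mathbb E\,\mathsf A_L(A^b)$.

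**A bound uniform in $h$ and $L$.** As $h\to0$, locally uniformly in $z$,
$$s(p_h(z))=1+h^d(|z|-\operatorname{Re}z)+O(h^{2d}),$$
and hence
$$s(p_h(z))^{\Gamma_h}\longrightarrow e^{|B_R|(|z|-\operatorname{Re}z)}.$$
The limit is less than $K$ on $\mathcal D$. Proposition 4 therefore gives, locally uniformly on $\mathcal D$,
$$|F_{L,h}(z)\xi|\le M(z)+o(1),\qquad M(z)=\frac{18}{(1-\lambda)\big(K-e^{|B_R|(|z|-\operatorname{Re}z)}\big)} .$$

**The limit $h\to0$.** Fix $t\ge0$. The field $A^b$ is obtained from $A_t$ by moving the centre of each ball by at most $h\sqrt d$. Almost surely only finitely many centres are near $U$, so $A^b\to A_t$ almost everywhere in $U$.

The corresponding operators $D$ in (5) then converge strongly, so each $T_k$ converges. Since $|T_k|\le\kappa^k$, we get $\mathsf A_L(A^b)\to\mathsf A_L(A_t)$. By bounded convergence,
$$F_{L,h}(t)\longrightarrow\mathbb E\,\mathsf A_L(A_t).$$
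Vitali's theorem, applied along a sequence $h\to0$, shows that $t\mapsto\mathbb E\,\mathsf A_L(A_t)\xi$ has a holomorphic extension to $\mathcal D$ bounded by $M$.

**The limit $L\to\infty$.** The bound $M$ does not depend on $L$. By (3) and Vitali's theorem again, $t\mapsto(A_t)_{\rm hom}\,\xi$ extends holomorphically to $\mathcal D$. ∎

## References

1. A. Anantharaman, C. Le Bris, *A numerical approach related to defect-type theories for some weakly random problems in homogenization*, Multiscale Model. Simul. 9 (2011), 513–544.
2. A. Bourgeat, A. Piatnitski, *Approximations of effective coefficients in stochastic homogenization*, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004), 153–165.
3. O. Bruno, K. Golden, *Interchangeability and bounds on the effective conductivity of the square lattice*, J. Stat. Phys. 61 (1990), 365–386.
4. M. Duerinckx, A. Gloria, *Analyticity of homogenized coefficients under Bernoulli perturbations and the Clausius–Mossotti formulas*, Arch. Ration. Mech. Anal. 220 (2016), 297–361; arXiv:1502.03303.
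5. M. Duerinckx, A. Gloria, *A short proof of Gevrey regularity for homogenized coefficients of the Poisson point process*, C. R. Math. 360 (2022), 909–918; arXiv:2201.01566.
6. M. Duerinckx, A. Gloria, *The Clausius–Mossotti formula*, Asymptot. Anal. 134 (2023), 437–453.
7. M. Duerinckx, A. Gloria, *On Einstein's effective viscosity formula*, arXiv:2008.03837.
8. A. Giunti, C. Gu, J.-C. Mourrat, M. Nitzschner, *Smoothness of the diffusion coefficients for particle systems in continuous space*, Commun. Contemp. Math. 25 (2023).
9. K. Golden, *Statistical mechanics of conducting phase transitions*, J. Math. Phys. 36 (1995).
10. K. Golden, G. Papanicolaou, *Bounds for effective parameters of heterogeneous media by analytic continuation*, Comm. Math. Phys. 90 (1983), 473–491.
11. V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
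12. A. Mookerjee, *A new formalism for the study of configuration-averaged properties of disordered systems*, J. Phys. C 6 (1973), L205.
13. J.-C. Mourrat, *First-order expansion of homogenized coefficients under Bernoulli perturbations*, J. Math. Pures Appl. 103 (2015), 68–101; arXiv:1301.7685.
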